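\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bb}{\mathbf b}
\newcommand{\q}{\mathbf q}
\newcommand{\z}{\mathbf z}
\newcommand{\w}{\mathbf w}
\newcommand{\vv}{\mathbf v}

\title{A direct proof of the optimal waiting time bounds\\ for two flux-saturated diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the upper bounds of Giacomelli, Moll, and Petitta on the waiting time for the relativistic and the speed-limited porous medium equations, in any space dimension. It starts from the definition of entropy solution and needs neither doubling of variables nor a previously known comparison principle. A single test function shows that a suitable spherical barrier stays below the solution of either equation. The constants in the bounds are explicit.
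\end{abstract}

\section{Introduction}

\subsection{Two equations with saturated flux}

This note concerns nonnegative solutions, in $Q=(0,\infty)\times\R^N$, of the \emph{relativistic porous medium equation}
\begin{equation}\label{m}
u_t=\dive\left(\frac{u^m\nabla u}{\sqrt{u^2+|\nabla u|^2}}\right),\qquad m>1,
\end{equation}
and of the \emph{speed-limited porous medium equation}
\begin{equation}\label{M}
u_t=\dive\left(\frac{u\nabla u^{M-1}}{\sqrt{1+|\nabla u^{M-1}|^2}}\right),\qquad M>1,
\end{equation}
with the physical constants scaled to one. Models of this kind go back to \cite{R}; see \cite{survey} for a survey. Their flux remains bounded when the gradient blows up, so solutions may have jumps. The Cauchy problem is well posed in the class of entropy solutions \cite{ACM,C}.

We treat the two equations together by writing them as
\begin{equation}\label{general}
u_t=\dive\big(\varphi(u)\,\bb(\nabla p(u))\big),\qquad \bb(\vv)=\frac{\vv}{\sqrt{1+|\vv|^2}},
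\end{equation}
where
\[
\varphi(s)=s^m,\ \ p(s)=\log s\quad\text{for \eqref{m}},\qquad\quad
\varphi(s)=s,\ \ p(s)=s^{M-1}\quad\text{for \eqref{M}}.
\]
The map $\bb$ is monotone, being the gradient of the convex function $\sqrt{1+|\vv|^2}$.

\subsection{Waiting times: the main result}

The support of a solution may take a positive time to move past a point $x_0$. This \emph{waiting time} is
\[
t_*=\sup\left\{t\ge0:\ x_0\in\overline{\R^N\setminus\supp u(\tau)}\ \text{ for all }\tau\in[0,t]\right\},\qquad \sup\emptyset:=0.
\]
Giacomelli \cite{G} showed that if $u_0\le L|x-x_0|^{1/(m-1)}$, resp.\ $u_0\le L|x-x_0|^{2/(M-1)}$, then the solution waits for a time at least of order $L^{1-m}$, resp.\ $L^{1-M}$. Related results are in \cite{JEMS,GMP2}. The matching upper bounds are due to Giacomelli, Moll, and Petitta \cite[Theorem 1.1]{GMP}. We prove their theorem in the following form, which specifies the constants.

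\begin{theorem}\label{main}
Let $0\le u_0\in L^1(\R^N)\cap L^\infty(\R^N)$, and let $u$ be an entropy solution of \eqref{m} or \eqref{M} with initial datum $u_0$. Set $\mu=\frac1{m-1}$ for \eqref{m} and $\mu=\frac2{M-1}$ for \eqref{M}. Suppose that, for some $x_0\in\R^N$ and $v_0\in\mathbb S^{N-1}$,
\begin{equation}\label{growth}
\lim_{\rho\to0^+}\ \essinf_{x\in B(x_0+\rho v_0,\rho)}u_0(x)|x-x_0|^{-\mu}\ge L\in(0,+\infty].
\end{equation}
Then
\[
t_*\le\begin{cases}L^{1-m}&\text{for \eqref{m}},\\[2pt]
\big(2N(M-1)+4\big)L^{1-M}&\text{for \eqref{M}}.\end{cases}
\]
In particular, the waiting time vanishes when $L=+\infty$.
\end{theorem}

The proof in \cite{GMP} has two parts. One is a general comparison theorem between entropy solutions and entropy subsolutions, obtained by Kruzhkov's doubling of variables with separate estimates of the absolutely continuous, Cantor, and jump terms. The other is the construction of two families of subsolutions, whose entropy inequalities are checked in the bulk and, for \eqref{m}, on the jump set.

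We replace both parts by one computation with an explicit test function (Proposition \ref{barrier}). After it, each equation requires only an elementary inequality. Apart from the definition of solution, we use only the two facts on $BV$ functions recalled in \S\ref{notation}. In particular, we do not use uniqueness or $L^1$-contraction.

Several ideas come from earlier work. Expanding a lower barrier from an interior ball is the strategy of \cite{GMP}, and is classical for the porous medium equation \cite{V}. For \eqref{m}, we also take from \cite{GMP} a front with a square-root profile moving at the Rankine--Hugoniot speed. Discontinuous lower barriers were introduced for the relativistic heat equation in \cite{ACMM}; see also \cite{Calvo}. Superposing entropy inequalities over all levels is the idea behind kinetic formulations \cite{LPT}. Bounding a total variation from below by means of a vector field is the method of calibrations \cite{ABD}, which is used for weak-strong uniqueness in \cite{FHLS}. Spheres are standard barriers for the mean curvature operator \cite{CF}.

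\subsection{Spherical barriers}

The following remarks are only motivation. In \eqref{general}, $\dive\bb(\nabla p)$ is the mean curvature of the graph of $p=p(u)$. This suggests barriers $U$ of the form
\[
p(U)=c(t)+\sqrt{r(t)^2-|x|^2},
\]
for which $\bb(\nabla p(U))=-x/r$. With $\gamma=\sqrt{1-|x|^2/r^2}$, the formal subsolution inequality is
\[
r'+\gamma\Big(c'+\frac{N\varphi(U)p'(U)}{r}\Big)-(1-\gamma^2)\varphi'(U)\le0.
\]
For \eqref{M} we have $p(0)=0$, and the barrier is the cap of the sphere above height zero. For \eqref{m} we have $p(0^+)=-\infty$, and the barrier is a hemisphere on top of a vertical cylinder, which represents a jump.

To show that $U\le u$, we measure the region below $U$ and above $u$, with a weight that depends on the distance to the surface just described. The entropy inequality implies that this weighted volume cannot increase. The weight does not distinguish between the sphere and the cylinder, so no traces on the jump set are needed.

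\subsection{Notation}\label{notation}

The operators $\nabla$ and $\dive$ act on $x$ only. For $0<\alpha<\beta$ let $T_{\alpha,\beta}(s)=\max\{\min\{s,\beta\},\alpha\}$. The class $\mathcal T^+$ consists of the nonnegative functions $T=T_{\alpha,\beta}+\mathrm{const}$, and for such $T$ we put $T^0=T_{\alpha,\beta}$. We write $J_f(s)=\int_0^sf$.

For $v\in BV_{loc}(\R^N)$, $Dv=\nabla v\,\mathcal L^N+D^sv$ is the Lebesgue decomposition. We use that $\nabla v=0$ a.e.\ on each level set of $v$, and that $\Phi(v)\in BV_{loc}$ with $\nabla\Phi(v)=\Phi'(v)\nabla v$ if $v$ is bounded and $\Phi\in C^1$; see \cite[Proposition 3.73 and Theorem 3.96]{AFP}.

\section{Entropy solutions and barriers}

If the truncations of $u\ge0$ are in $BV_{loc}$, then $\nabla u$ is defined a.e.\ on $\{u>0\}$ by $\nabla T_{\alpha,\beta}(u)=\chi_{\{\alpha<u<\beta\}}\nabla u$. We set
\[
\q=\bb(p'(u)\nabla u)\ \text{ on }\{u>0\},\qquad \q=\nabla u=0\ \text{ on }\{u=0\},\qquad \z=\varphi(u)\q.
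\]
For $S,T\in\mathcal T^+$ consider the measure
\[
h_S(u,DT(u))=S(T^0(u))\,\z\cdot\nabla T^0(u)\,\mathcal L^N+|D^sJ_{S\varphi}(T^0(u))|.
\]
The next definition is \cite[Definition 2.2]{GMP}, written for \eqref{general}.

\begin{definition}\label{def}
A nonnegative $u\in C([0,\infty);L^1(\R^N))\cap L^\infty(Q)$ with $u(0)=u_0$ is an entropy solution if:
\begin{itemize}
\item[$(i)$] $T_{\alpha,\beta}(u)-\alpha\in L^1_{loc}((0,\infty);BV(\R^N))$ whenever $0<\alpha<\beta$;
\item[$(ii)$] $u_t=\dive\z$ in $\mathcal D'(Q)$;
\item[$(iii)$] for all $S,T\in\mathcal T^+$ and $0\le\zeta\in C_c^\infty(Q)$,
\[
\int_0^\infty\big\langle h_S(u,DT(u))+h_T(u,DS(u)),\zeta\big\rangle\dd t\le\int_Q\big(J_{TS}(u)\zeta_t-T(u)S(u)\,\z\cdot\nabla\zeta\big).
\]
\end{itemize}
\end{definition}

From now on $u$ is an entropy solution. We first allow the test function to depend on the level $s$. For a function $\psi(s,t,x)$ and a vector field $\w(s,t,x)$, define on $Q$
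\[
I[\psi,\w]=\int_u^\infty\big(\psi_t+\varphi(s)\dive\w\big)\dd s+\varphi(u)\Big[\q\cdot\nabla\psi+(\psi_s\q-\w)\cdot\nabla u\Big]_{s=u}.
\]

\begin{lemma}\label{levels}
Let $\delta>0$ and $\psi\in C^1_c([\delta,\infty)\times Q)$. Let $\w$ and $\nabla\w$ be continuous on $[\delta,\infty)\times Q$, with $|\w|\le-\psi_s$. For $0\le s<\delta$ put $\psi(s,\cdot)=\psi(\delta,\cdot)$ and $\w(s,\cdot)=0$. Then
\begin{equation}\label{I}
\int_QI[\psi,\w]\ge0.
\end{equation}
\end{lemma}

\begin{proof}
\emph{(1) One truncation.} Fix $0<\alpha<\beta$ and let $v=T_{\alpha,\beta}(u)$, $F=\beta-T_{\alpha,\beta}$, and $\Phi=J_\varphi$. In $(iii)$ take $S=\beta-\alpha-F$ and $T=T_{A,A+1}-A+1$, with $A>\max\{\beta,\|u\|_\infty\}$. Then $T=1$ on $[0,A]$ and $h_S(u,DT(u))=0$. Moreover, $J_{TS}(u)=(\beta-\alpha)u+\int_u^\infty F\dd s$ up to an additive constant. The terms with the factor $\beta-\alpha$ cancel by $(ii)$, and we are left with
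\begin{equation}\label{one}
\int_Q\zeta\,\z\cdot\nabla v+\int_0^\infty\!\!\int_{\R^N}\zeta\dd|D^s\Phi(v)|\dd t\le\int_Q\Big(\zeta_t\int_u^\infty F\dd s+F(u)\,\z\cdot\nabla\zeta\Big).
\end{equation}
By mollification this holds for all $0\le\zeta\in C_c^1(Q)$. Let $\xi$ be a vector field on $Q$ with $\xi$ and $\nabla\xi$ continuous and $|\xi|\le\zeta$. For a.e.\ $t$, the chain rule and an integration by parts give
\[
\int_{\R^N}\zeta\dd|D^s\Phi(v)|\ge-\int_{\R^N}\xi\cdot\mathrm dD^s\Phi(v)=\int_{\R^N}\Big(\varphi(u)\,\xi\cdot\nabla v-\big(\Phi(\beta)-\Phi(v)\big)\dive\xi\Big).
\]
We insert this in \eqref{one} and note that $\Phi(\beta)-\Phi(v)=\int_u^\infty\chi_{(\alpha,\beta)}\varphi\dd s$ and $F'=-\chi_{(\alpha,\beta)}$. The result is \eqref{I} for the pair $\big(F(s)\zeta,\ \chi_{(\alpha,\beta)}(s)\xi\big)$.

\smallskip
\emph{(2) Superposition.} Take $\delta=s_0<\dots<s_n$ with $\psi=0$ for $s\ge s_n$. Let $\zeta_j$ and $\xi_j$ be the averages of $-\psi_s$ and $\w$ over $s\in(s_{j-1},s_j)$. Then $\zeta_j\in C_c^1(Q)$, since it is a difference quotient of $\psi$, and $|\xi_j|\le\zeta_j$. Apply Step (1) on each interval and add. As $I$ is linear, we obtain \eqref{I} for $(\psi^n,\w^n)$, where $\psi^n$ is the piecewise affine interpolant of $\psi$ in $s$ and $\w^n=\sum_j\chi_{(s_{j-1},s_j)}\xi_j$.

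As the mesh tends to zero, $\psi^n_t$, $\nabla\psi^n$, $\psi^n_s$, $\w^n$, and $\dive\w^n$ converge uniformly off the nodes. The nodes are irrelevant because $\nabla u=0$ a.e.\ on $\{u=s_j\}$. Since $\chi_{\{u>\delta\}}\nabla u\in L^1_{loc}(Q)$ by $(i)$, we may pass to the limit.
\end{proof}

We now introduce the barriers. Given $r,c\in C^1([0,\tau])$ with $r>0$, define for $s>0$
\[
y=\big(p(s)-c(t)\big)_+,\qquad d=\sqrt{|x|^2+y^2},\qquad U(t,x)=\sup\{s>0:\ d<r(t)\},
\]
again with $\sup\emptyset=0$. Where $d>0$, we also set
\[
\gamma=\frac yd,\qquad \Lambda=r'+\gamma\Big(c'+\frac{N\varphi(s)p'(s)}{d}\Big)-(1-\gamma^2)\varphi'(s).
\]

\begin{proposition}\label{barrier}
Assume that for every $t\in[0,\tau]$:
\begin{itemize}
\item[(a)] $\Lambda\le0$ wherever $y>0$ and $r/2<d<r$;
\item[(b)] if $p(\kappa)=c(t)$ for some $\kappa>0$, then $r'(t)\le\varphi(\kappa)/\kappa$.
\end{itemize}
If $U(0)\le u_0$ a.e., then $U(\tau)\le u(\tau)$ a.e.
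\end{proposition}

\begin{proof}
\emph{(1) The test function.} Choose a smooth nondecreasing $H:\R\to\R$ which vanishes on $(-\infty,0]$, is positive on $(0,\infty)$, and is constant on $[\frac12\min r,\infty)$. Write $H'$ for $H'(r-d)$; it vanishes unless $r/2<d<r$. Set
\[
\psi=H(r-d),\qquad g=H'/d^2\ge0,\qquad \w=g\,y\,p'(s)\,x.
\]
Since $y^2$ is $C^1$, so are $\psi$ and $g$, while $\w$ and $\nabla\w$ are continuous. They all vanish for large $|x|$ or $s$. We have
\[
\psi_t=H'\,(r'+\gamma c'),\qquad \nabla\psi=-g\,d\,x,\qquad \psi_s=-g\,d\,y\,p',
\]
and in particular $|\w|\le-\psi_s$. The function
\[
E(t)=\int_{\R^N}\int_{u(t,x)}^\infty\psi(s,t,x)\dd s\dd x\ge0
\]
is continuous on $[0,\tau]$, and $E(t)=0$ if and only if $U(t)\le u(t)$ a.e. It therefore suffices to show that $E$ is nonincreasing.

\smallskip
\emph{(2) Two pointwise estimates.} On $\{u>0\}$ let $\vv=p'(u)\nabla u$, so that $\q=\bb(\vv)$. At $s=u$,
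\begin{equation}\label{mono}
\q\cdot\nabla\psi+(\psi_s\q-\w)\cdot\nabla u=g|x|^2-g\,(d\,\q+x)\cdot(x+y\vv)\le g|x|^2.
\end{equation}
Indeed, if $y>0$ then $\bb(-x/y)=-x/d$, and
\[
(d\,\q+x)\cdot(x+y\vv)=d\,y\,\big(\bb(\vv)-\bb(-x/y)\big)\cdot(\vv+x/y)\ge0
\]
by monotonicity. If $y=0$, the product equals $|x|\,\q\cdot x+|x|^2\ge0$.

Next, $g$ depends on $(s,x)$ only through $d$, hence $y\,p'\,x\cdot\nabla g=|x|^2g_s$. It follows that
\[
\psi_t+\varphi\dive\w-(\varphi g|x|^2)_s=\psi_t+N\varphi p'y\,g-\varphi'g|x|^2=H'\Lambda.
\]
Consequently, for every $\sigma>0$,
\begin{equation}\label{sign}
\int_\sigma^\infty(\psi_t+\varphi\dive\w)\dd s+\big[\varphi g|x|^2\big]_{s=\sigma}=\int_\sigma^\infty H'\Lambda\dd s\le0.
\end{equation}
To see the last inequality, note that $H'\Lambda\le0$ where $y>0$, by (a). The levels with $y=0$, if any, form the interval $(0,\kappa]$ with $p(\kappa)=c(t)$. There $H'\ge0$ is independent of $s$ and $\Lambda=r'-\varphi'(s)$. For $\sigma<\kappa$, condition (b) and the monotonicity of $\varphi(s)/s$ yield
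\[
\int_\sigma^\kappa(r'-\varphi')\dd s\le\varphi(\sigma)-\frac\sigma\kappa\,\varphi(\kappa)\le0.
\]

\smallskip
\emph{(3) Conclusion.} For $0<\delta<1$, let $\psi^\delta(s,\cdot)=\psi(\max\{s,\delta\},\cdot)$ and $\w^\delta=\chi_{\{s\ge\delta\}}\w$. On $\{u>\delta\}$, \eqref{mono} and \eqref{sign} with $\sigma=u$ give $I[\psi^\delta,\w^\delta]\le0$. On $\{u\le\delta\}$, \eqref{sign} with $\sigma=\delta$ gives a.e.
\[
I[\psi^\delta,\w^\delta]\le\big[(\delta-u)\psi_t+\varphi(u)\,\q\cdot\nabla\psi\big]_{s=\delta}\le C\delta\,\chi_{\{|x|\le r\}},
\]
because $\psi_t$ and $\nabla\psi$ are bounded and $\varphi(u)\le\delta$. Now let $0\le\omega\in C_c^\infty(0,\tau)$ and apply Lemma \ref{levels} to $(\omega\psi^\delta,\omega\w^\delta)$:
\[
-\int_Q\omega'\int_u^\infty\psi^\delta\dd s\le\int_Q\omega\,I[\psi^\delta,\w^\delta]\le C_\omega\delta.
\]
Letting $\delta\to0$ we find $-\int_0^\tau\omega'E\dd t\le0$, so $E$ is nonincreasing.
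\end{proof}

The next two sections use the same consequence of \eqref{growth}. Fix $\ell\in(0,L)$, take $\rho>0$ small enough, and translate so that $x_0+\rho v_0=0$. Then $|x_0|=\rho$ and
\begin{equation}\label{ball}
u_0\ge\ell\big((1-\theta)\rho\big)^\mu\quad\text{a.e.\ in }B(0,\theta\rho),\qquad\text{for all }\theta\in(0,1).
\end{equation}
If $u(\tau)>0$ a.e.\ in $B(0,R_1)$ for some $R_1>\rho$, then $x_0$ is an interior point of $\supp u(\tau)$, and so $t_*\le\tau$.

\section{The speed-limited equation}

Here the barrier is a spherical cap of height $\eta$ over a ball of radius $R$.

\begin{lemma}\label{lemM}
Let $u$ solve \eqref{M}, and let $K=N(M-1)$ and $0<\eta_0<R_0<R_1$. If $u_0^{M-1}\ge\eta_0$ a.e.\ in $B(0,R_0)$, then $u(\tau)>0$ a.e.\ in $B(0,R_1)$ for some
\[
\tau\le\frac{R_1^{K+2}}{(K+2)\,\eta_0R_0^K}.
\]
\end{lemma}

\begin{proof}
For $R\in[R_0,R_1]$ define
\[
\eta=\eta_0\Big(\frac{R_0}R\Big)^K,\qquad r=\frac{R^2+\eta^2}{2\eta},\qquad c=\eta-r.
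\]
Then $r^2-c^2=R^2$. Since $\eta<R$, we also have $c<0$ and $r<R^2/\eta$. Let $R(t)$ solve $R'=R/r$ with $R(0)=R_0$, so that $\eta'=-K\eta/r$. It reaches $R_1$ at the time
\[
\tau=\int_{R_0}^{R_1}\frac rR\dd R\le\int_{R_0}^{R_1}\frac R\eta\dd R\le\frac{R_1^{K+2}}{(K+2)\,\eta_0R_0^K}.
\]
The barrier is $U^{M-1}=c+\sqrt{r^2-|x|^2}\in(0,\eta]$ for $|x|<R$, and $U=0$ elsewhere. Thus $U(0)\le u_0$, and it remains to check the hypotheses of Proposition \ref{barrier}.

Condition (b) is void because $c<0$. For (a), let $\gamma_0=-c/r$ and $d<r$. From $y=p-c$ and $p>0$ we get $\gamma_0\le\gamma\le1$ and $p/d=\gamma+c/d\le\gamma-\gamma_0$. Since $\varphi'=1$ and $N\varphi p'=Kp$,
\[
\Lambda\le f(\gamma):=r'+\gamma c'+K\gamma(\gamma-\gamma_0)-(1-\gamma^2).
\]
The function $f$ is convex, and
\[
f(1)=\eta'+\frac{K\eta}r=0,\qquad f(\gamma_0)=\frac{rr'-cc'}r-\frac{R^2}{r^2}=\frac Rr\Big(R'-\frac Rr\Big)=0.
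\]
Hence $f\le0$ on $[\gamma_0,1]$, which proves (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for \eqref{M}]
Let $\theta=K/(K+2)$. By \eqref{ball}, Lemma \ref{lemM} applies with $R_0=\theta\rho$, $\eta_0=\ell^{M-1}(1-\theta)^2\rho^2$, and any $R_1>\rho$, since $\eta_0<R_0$ for small $\rho$. Letting $R_1\to\rho$ we obtain
\[
t_*\le\frac{\ell^{1-M}}{(K+2)(1-\theta)^2\theta^K}=\frac{K+2}4\Big(1+\frac2K\Big)^K\ell^{1-M}\le2(K+2)\,\ell^{1-M},
\]
where we used $e^2<8$. Now let $\ell\to L$.
\end{proof}

\section{The relativistic equation}

Here the barrier has a jump of height $\kappa$ on $\{|x|=r\}$, moving with speed $\kappa^{m-1}$.

\begin{lemma}\label{lemm}
Let $u$ solve \eqref{m}, and let $K=7N$ and $0<R_0<R_1\le1/m$. If $u_0\ge k>0$ a.e.\ in $B(0,R_0)$, then $u(\tau)>0$ a.e.\ in $B(0,R_1)$ for some
\[
\tau\le(R_1-R_0)\,k^{1-m}e^{(m-1)R_0}\Big(\frac{R_1}{R_0}\Big)^{K(m-1)}.
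\]
\end{lemma}

\begin{proof}
For $r\in[R_0,R_1]$ define
\[
\kappa=k\,e^{-R_0}\Big(\frac{R_0}r\Big)^K,\qquad c=\log\kappa.
\]
Let $r(t)$ solve $r'=\kappa^{m-1}$ with $r(0)=R_0$, so that $c'=-Kr'/r$. It reaches $R_1$ at the time $\tau=\int_{R_0}^{R_1}\kappa^{1-m}\dd r$, which satisfies the stated bound. The barrier is $U=\kappa\exp\sqrt{r^2-|x|^2}$ for $|x|<r$, and $U=0$ elsewhere. Thus $U(0)\le u_0$, and again we check the hypotheses of Proposition \ref{barrier}.

Condition (b) holds with equality. For (a), let $y>0$ and $r/2<d<r$. Then $s=\kappa e^y$ with $y<1/m$, so $r'\le s^{m-1}\le3r'$. Therefore $\varphi'(s)=ms^{m-1}\ge r'$ and $\varphi(s)p'(s)=s^{m-1}\le3r'$. Using $0<\gamma\le1$ and $r\le1$, we conclude that
\[
\Lambda\le\gamma^2r'+\gamma\Big(c'+\frac{6Nr'}r\Big)\le\frac{\gamma r'}r\,(r-K+6N)\le0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for \eqref{m}]
Let $\theta\in(0,1)$, and let $\rho<1/m$ be small. By \eqref{ball}, Lemma \ref{lemm} applies with $R_0=\theta\rho$, $k^{m-1}=\ell^{m-1}(1-\theta)\rho$, and any $R_1\in(\rho,1/m]$. Letting $R_1\to\rho$ we obtain
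\[
t_*\le\ell^{1-m}e^{(m-1)\theta\rho}\,\theta^{-K(m-1)}.
\]
Letting $\theta\to1$, $\rho\to0$, and finally $\ell\to L$ gives $t_*\le L^{1-m}$.
\end{proof}

\end{document}
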